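\documentclass{article}
\usepackage{amsmath,amssymb,enumerate,tikz}

\newcommand{\dg}{^\circ}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}
\newenvironment{smalldef}{\medskip\noindent\textbf{Definition:}}{\medskip}
\newcommand{\proofitem}[1]{\smallskip\noindent\textbf{#1}}

\title{On Reconfiguring Equilateral Tree Linkages:\\ Trees of Degree Three can Lock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biedl et al.\ showed that a tree linkage in the plane can lock, and that with $N$ links it can have $2^{\Omega(N)}$ classes of simple configurations. They asked whether a tree can lock if all its links have the same length and no joint has degree above three. We show that it can. In fact, for every large $N$ there is such a tree, with $N$ links and only $41$ joints of degree three, that has at least $2^{N-O(1)}$ classes with one and the same embedding. The degree is optimal, because chains never lock. So is the exponential growth: we prove that no tree has more than $2^{O(N)}$ classes with a given embedding.
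\end{abstract}

\section{Introduction}

A \emph{linkage} is a graph whose edges, the \emph{links}, have prescribed lengths; its vertices are called \emph{joints}. It is \emph{equilateral} if every length is~$1$. A \emph{configuration} draws the links as segments of the right lengths in the plane, so that two links meet only at a joint they share. Thus all our configurations are simple. A \emph{motion} is a continuous family of configurations, and two configurations are \emph{equivalent} if a motion joins them. No motion changes the \emph{embedding}, that is, the cyclic order of the links around each joint. A tree is \emph{locked} if it has inequivalent configurations with the same embedding.

Chains in the plane do not lock, by the theorem of Connelly, Demaine, and Rote~\cite{cdr03} and Streinu~\cite{streinu}. Biedl et al.~\cite{biedl} proved that trees do. By stringing together $\Theta(N)$ locked trees they obtained an $N$-link tree with about $2^{N/25}$ classes. They closed with two questions: whether an equilateral tree can lock, and whether one of maximum degree three can.

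Each restriction has since been dealt with separately. With unequal lengths, one joint of degree three suffices~\cite{cdr02}; orthogonal trees can lock~\cite{charlton}, as can trees with eight links~\cite{ballinger}. With equal lengths there is no locking for lattice trees~\cite{poon} or for trees folded onto a line~\cite{abel}, and Poon conjectured that there is none at all. Ballinger et al.~\cite{ballinger} refuted this with an equilateral pinwheel built around a joint of high degree. To our knowledge the second question has remained open. The usual way to lower a degree is to insert tiny links, and the usual way to certify locking is to perturb the lengths of a rigid self-touching tree. Neither is available for equilateral trees.

Here we answer the second question. There is a constant $c$ such that, for every $N\ge c$, some equilateral tree with $N$ links has $41$ joints of degree three, none of higher degree, and at least $2^{N-c}$ classes of configurations with the same embedding (Corollary~\ref{cor:main}). We also prove an upper bound of $2^{O(N)}$ classes per embedding, for all trees and all lengths (Theorem~\ref{thm:upper}).

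Several ingredients are borrowed. Our triangular petals follow the nearly equilateral example proposed in~\cite{biedl}. Passing from a rigid self-touching placement to a locked configuration by compactness is the method of~\cite{cdr02}. Links held by acute corners appear in~\cite{shapes}, and our rigidity proof is a prestress argument in the spirit of~\cite{cw}. The main new ingredient is a coil of unit links that does the job of a link slightly shorter than~$1$.

Section~\ref{sec:prelim} describes the tree and the idea. Section~\ref{sec:construct} specifies the configurations we start from, and Sections~\ref{sec:restricted} and~\ref{sec:lock} show that they are locked and count classes. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $XY$ for a segment and $\|XY\|$ for its length, and put $h=\sqrt3/2$. A \emph{placement} positions the joints so that all links have length~$1$, with intersections allowed. Our tree consists of a \emph{frame} and a \emph{chain}. We describe the frame by its \emph{reference placement}, in which many joints coincide; see Figure~\ref{fig:wing}.

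Three straight paths of five links each, the \emph{spokes}, leave a joint $O$ at angles of $120\dg$. They end at $A_1,A_2,A_3$, and $S_i$ is the neighbour of $A_i$ on its spoke. The spokes bound three \emph{sectors}. When working in one sector we call these joints $A,S$ on the left spoke and $A',S'$ on the right one, and use coordinates with
\[
A=(0,0),\qquad S=(h,-\tfrac12),\qquad O=(5h,-\tfrac52),\qquad A'=(10h,0).
\]

Each sector holds a left \emph{wing}, attached at $A$, and its mirror image in the line $x=5h$, the right wing, attached at $A'$. The left wing has joints $L_j,U_j$ for $1\le j\le5$, where
\[
\begin{array}{lll}
L_j=(jh,-\tfrac12),& U_j=(jh,\tfrac12)&\text{for odd }j,\\[2pt]
L_j=(jh,-1),& U_j=(jh,0)&\text{for even }j.
\end{array}
\]
Its links are the following:
\begin{itemize}
\item the five \emph{ribs} $L_jU_j$, and the \emph{spine} $L_1L_2L_3L_4L_5$;
\item the links $AU_1$ and $L_1T_0$, where $T_0$ is a new leaf placed at $A$;
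\item for each of the four pairs of adjacent ribs, with indices $e$ (even) and $o$ (odd), a \emph{petal} $U_eMKT$ of three links. Its joints $M,K,T$ are new, and are placed at $U_o,L_o,U_e$ respectively.
\end{itemize}
We call such a pair of ribs, with its petal and its spine link, a \emph{cell}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2,every node/.style={font=\scriptsize,inner sep=2pt}]
\draw[gray,thick] (0,0)--(4.2,-2.75)--(5.2,-2.1);
\draw[thick] (0,0)--(.866,.5)--(.866,-.5)--(.14,-.03);
\draw[thick] (.866,-.5)--(1.732,-1)--(2.598,-.5)--(3.464,-1);
\draw[thick] (1.732,-1)--(1.732,0) (2.598,-.5)--(2.598,.5)
             (3.464,-1)--(3.464,0) (4.33,-.5)--(4.33,.5);
\foreach \x in {1.732,3.464}{
  \draw (\x,0)--++(.786,.454)--++(0,-.85)--++(-.69,.35);
  \draw (\x,0)--++(-.786,.454)--++(0,-.85)--++(.69,.35);}
\draw[thick] (3.464,-1)--(3.964,-1.866)--(4.83,-1.366)--(4.33,-.5);
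\draw (4.33,-.5)--(3.547,-1.044)--(4.023,-1.728)--(4.651,-1.296)--(4.254,-.729);
\draw[dotted] (4.254,-.729)--(3.78,-1.1);
\node[left] at (0,0){$A$}; \node at (.32,.02){$T_0$};
\node[below left] at (.84,-.55){$S$}; \node[below] at (4.2,-2.75){$O$};
\node[above] at (.866,.5){$U_1$}; \node[above] at (1.732,.03){$U_2$};
\node[above] at (2.598,.5){$U_3$}; \node[above] at (3.464,.03){$U_4$};
\node[above] at (4.33,.5){$U_5$}; \node at (1.12,-.5){$L_1$};
\node[right] at (1.76,-1.04){$L_2$}; \node[below] at (2.598,-.53){$L_3$};
\node[below left] at (3.464,-1){$L_4=P_0$}; \node[right] at (4.35,-.48){$L_5=P_3$};
\node[below] at (3.964,-1.866){$P_1$}; \node[right] at (4.83,-1.366){$P_2$};
\node at (2.41,.26){$M$}; \node at (2.42,-.23){$K$}; \node at (1.86,-.17){$T$};
\end{tikzpicture}
\caption{The special wing and the start of the chain, pulled apart for legibility; lengths are not to scale. Spokes are grey. The other five wings have a link $L_4L_5$ instead of the chain.}
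\label{fig:wing}
\end{figure}

In one left wing, the \emph{special} wing, we delete the link $L_4L_5$. The remaining $152$ links form the frame. The chain is a path $P_0P_1\cdots P_{n+r}$ in which $P_0$ and $P_3$ are the joints $L_4$ and $L_5$ of the special wing, and all other joints are new. Its first $n\ge8$ links are the \emph{coil}, and its last $r\ge1$ links are the \emph{tail}. The distance $m=\|P_0P_3\|$ is the \emph{mouth}.

The result is a tree with $N=152+n+r$ unit links. Its joints of degree three are $O$, the three $A_i$, the joints $L_1,\dots,L_4,U_2,U_4$ of each wing, and $P_3$. There are $41$ of them, and no joint has higher degree.

We always normalize by a rigid motion, so that $O$ is at its reference position and $A_1$ is on its reference ray from $O$. The \emph{deviation} $\delta$ is then the largest distance of a frame joint from its reference position.

\subsection{The Intuition}

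The spokes keep the points $A_i$ within distance $5$ of $O$, while the petals push the ribs, and hence the $A_i$, apart. With $m=1$ the two effects balance exactly. The frame then cannot move, but it also has no room to be simple. If $m$ is slightly below~$1$, the special wing bends a little, and this makes room everywhere.

So we need to hold $m$ just below $1$, using unit links only. We wind the coil inward inside the quadrilateral $P_0P_1P_2P_3$, which is nearly a unit square. As long as $m<1$, the coil cannot unwind. Moreover, any amount by which the quadrilateral falls short of a square is amplified from each link to the next, so a long coil forces $m$ to be very close to~$1$. The frame and the coil thus hold each other. Finally, the tail is trapped in a space too small for any of its joints to straighten, so each of them stores one bit.

\section{Constructing a Locked Tree}
\label{sec:construct}

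We now list the conditions that our initial configurations satisfy. Those on the frame, the \emph{contacts}, record on which side of each other coincident parts lie. They are used only when $\delta\le1/100$.

A \emph{wedge contact} is a triple of joints $(V,W,X)$ together with two links at $W$, its \emph{walls}. It holds if $V$ lies inside the convex angle between the walls. Each wing has the following wedge contacts:
\begin{itemize}
\item $(T_0,A,L_1)$, with walls $AU_1$ and $AS$;
\item $(T,U_e,K)$ for each cell, with walls $U_eL_e$ and $U_eM$;
\item $(K,L_o,U_e)$ for each cell, with walls $L_oU_o$ and $L_oL_e$. In the last cell of the special wing, $P_3P_4$ replaces the deleted wall $L_5L_4$.
\end{itemize}
In the reference placement $V$ coincides with $W$, and each wall (with $L_5L_4$ standing for $P_3P_4$) makes an angle of at most $60\dg$ with $WX$.

A \emph{flat contact} concerns two links with the same reference segment. Measure height along that segment. The contact holds if, at every height reached by both links, the first lies on a prescribed side of the second or touches it. We prescribe that
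\begin{itemize}
\item $L_1T_0$ lies on the side of $AS$ that faces $U_1$;
\item in each cell, $MK$ lies on the side of $L_oU_o$ that faces $U_e$;
\item in each sector, the fifth rib of the left wing lies to the left of the fifth rib of the right wing.
\end{itemize}

For the coil, let $\alpha_j$ be the angle at $P_j$ on the left of the chain, let $Q_j$ be the convex hull of $P_j,\dots,P_{j+3}$, and put
\[
\sigma_j=180\dg-\alpha_{j+1}-\alpha_{j+2}.
\]
The coil is \emph{tight} if $\alpha_j>60\dg$ for $1\le j\le n-2$, and if $\sigma_j>0$ and $P_{j+4}$ is interior to $Q_j$ for $0\le j\le n-4$.

All these conditions can be met together, as Appendix~\ref{app} shows.

\begin{lemma}
\label{lem:realizable}
Let $n\ge8$, $r\ge1$ and $\delta_0>0$. Prescribe a left or a right turn at each of $P_{n+1},\dots,P_{n+r-1}$. Then the tree has a configuration with these turns in which $\delta<\delta_0$, all contacts hold, the coil is tight, and the tail lies in the interior of $Q_3$. The embedding does not depend on the turns.
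\end{lemma}

\section{Restricted Configurations}
\label{sec:restricted}

Let $D_j$ be the closed pentagon $P_jP_{j+1}\cdots P_{j+4}$. The constants $\delta_0$ and $n$ will be fixed in this section.

\begin{smalldef}
A configuration is \emph{restricted} if
\begin{enumerate}[(i)]
\item $\delta<\delta_0$ and all contacts hold,
\item the coil is tight, and
\item the midpoint of every tail link is interior to $D_2$.
\end{enumerate}
\end{smalldef}

We take the three conditions in turn.

\subsection{The Frame}

Call a placement of the frame \emph{admissible} if the flat contacts hold and every wedge contact satisfies
\begin{equation}
\label{eq:wedge}
\|XW\|\ge\|XV\|+\tfrac14\|VW\|.
\end{equation}
If all contacts hold, $\delta\le1/100$, and $\|P_0P_4\|\le1/100$, then the frame is admissible. Indeed, both walls are then within $70\dg$ of $WX$, so $\angle XWV\le70\dg$. Also $\|VW\|\le\|XW\|/6$, and (\ref{eq:wedge}) follows from the cosine rule.

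\begin{lemma}
\label{lem:rigid}
There is $\delta_0\in(0,1/100]$ such that the reference placement is the only admissible placement with $\delta\le\delta_0$ and $m\ge1$.
\end{lemma}

\begin{proof}
Take an admissible placement with $m\ge1$ and $\delta$ small. Let $v(X)$ be the displacement of joint $X$, and $v_x(X)$ its horizontal component in the sector at hand. Write $a\gtrsim b$ for $a\ge b-O(\delta^2)$ and $a\approx b$ for $|a-b|=O(\delta^2)$; all implied constants are absolute.

We use two estimates. First, if the reference vector from $X$ to $Y$ is a unit vector $d$, then $\|XY\|-1\approx(v(Y)-v(X))\cdot d$. Second, at a flat contact, the displacements of corresponding points of the two links, normal to the reference segment, are in the prescribed order up to $O(\delta^2)$. This is because both links are tilted by $O(\delta)$, and each endpoint is within $2\delta$ of a height common to both.

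A wing is a strip of nine triangles: $AU_1L_1$, and the triangles $U_eMK$ and $U_eL_eL_o$ of each cell. Each has as its base a link $EF$ that is vertical in the reference placement. Its other two sides have length at least $1$, by (\ref{eq:wedge}) and $m\ge1$. If its apex $Z$ is to the right of the base, the first estimate gives
\begin{equation}
\label{eq:triangle}
2h\Bigl(v_x(Z)-\frac{v_x(E)+v_x(F)}2\Bigr)\approx\|ZE\|+\|ZF\|-2\ge0,
\end{equation}
and symmetrically if $Z$ is to the left.

\proofitem{Step 1: the ribs cannot approach each other.}
Number the ribs of a sector $1,\dots,10$ from left to right. Let $u_j(y)$ be the horizontal displacement of the point of rib $j$ with reference height $y$. Put $u_0(0)=v_x(A)$ and $u_0(-\frac12)=v_x(S)$, and define $u_{11}$ likewise from $A'$ and $S'$. We claim that
\begin{equation}
\label{eq:monotone}
u_{j+1}(y)\gtrsim u_j(y)\qquad\text{for }0\le j\le10\text{ and }y\in\{0,-\tfrac12\}.
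\end{equation}
For the two ribs of a cell, the case $y=-\frac12$ is (\ref{eq:triangle}) for $U_eL_eL_o$. The case $y=0$ is (\ref{eq:triangle}) for $U_eMK$, followed by the flat contact of $MK$. For $j=5$, both cases are the flat contact between the wings. For $j=0$ and $y=0$, use (\ref{eq:triangle}) for $AU_1L_1$.

For $j=0$ and $y=-\frac12$, let $w=v(L_1)-v(S)$. Since $\|AL_1\|\ge1=\|AS\|$, we have $w\cdot(h,-\frac12)\gtrsim0$. The flat contact of $L_1T_0$ gives $w\cdot(\frac12,h)\gtrsim0$. As $(1,0)=h(h,-\frac12)+\frac12(\frac12,h)$, the claim follows. The case $j=10$ is symmetric.

\proofitem{Step 2: the wings follow the spokes.}
Add up (\ref{eq:monotone}) over $j$ and over the three sectors. For $y=0$, the differences $u_{j+1}-u_j$ sum to $\sqrt3$ times the sum of the radial displacements of the $A_i$. For $y=-\frac12$ the same holds with the $S_i$. These radial displacements are $\approx0$, by the first estimate applied along the spokes. Hence every inequality used in Step~1 is an equality up to $O(\delta^2)$.

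It follows that all sides of all the triangles have length $\approx1$, and that $v(L_1)\approx v(S)$. By (\ref{eq:wedge}), $v(T_0)\approx v(A)$, and in each cell $v(T)\approx v(U_e)$ and $v(K)\approx v(L_o)$. The midpoints of $MK$ and $L_oU_o$ have the same horizontal displacement up to $O(\delta^2)$, so also $v(M)\approx v(U_o)$. Proceeding along the strip one triangle at a time, we find that every joint $X$ of a wing satisfies
\begin{equation}
\label{eq:follow}
|v(X)|=O\bigl(|v(A)|+|v(S)|+\delta^2\bigr).
\end{equation}
Also, $u_j(0)-u_j(-\frac12)$ is independent of $j$ up to $O(\delta^2)$. So the directions of the ten ribs in a sector agree up to $O(\delta^2)$.

\proofitem{Step 3: the spokes cannot move.}
Each of our triangles has two sides of length $1$, one of them the base, and a third side of length just over or equal to $1$. So its altitude is at least $h$. Thus $A$ is at distance at least $h$ from the line of rib~$1$, and likewise $A'$ from that of rib~$10$. In each cell, $U_e$ is at distance at least $h$ from the line of the odd rib, since the perpendicular to that line meets $MK$.

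Let $Z_j$ be the point at height $0$ on the line of rib $j$, and put $Z_0=A$ and $Z_{11}=A'$. Let $\nu$ be the rightward unit normal of rib~$1$. The perpendiculars just mentioned have their ends within $O(\delta)$ of the corresponding points $Z_j$. By Step~2, all rib lines in the sector are orthogonal to $\nu$ up to $O(\delta^2)$. Therefore $(Z_{j+1}-Z_j)\cdot\nu\ge h-O(\delta^3)$ for $j\ne5$. The flat contact between the wings gives $(Z_6-Z_5)\cdot\nu\ge0$. Summing, $\|AA'\|\ge10h-O(\delta^3)$.

With $a_i=A_i-O$ we obtain
\[
225-O(\delta^3)\le\sum_{i<j}|a_i-a_j|^2=3\sum_i|a_i|^2-|a_1+a_2+a_3|^2 .
\]
Since $|a_i|\le5$, this forces $|a_i|=5-O(\delta^3)$ and $|a_1+a_2+a_3|=O(\delta^{3/2})$. So each spoke is straight, and the angles between spokes are $120\dg$, up to $O(\delta^{3/2})$. By our normalization, every spoke joint is displaced by $O(\delta^{3/2})$. Now (\ref{eq:follow}) gives $\delta=O(\delta^{3/2})$, and for small $\delta$ this means $\delta=0$.
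\end{proof}

Fix this $\delta_0$. The admissible placements with $\delta=\delta_0$ form a compact set, on which $m<1$. Hence there is $\mu>0$ such that
\begin{equation}
\label{eq:mu}
m<1-\mu\quad\text{in every admissible placement with }\delta=\delta_0.
\end{equation}

\subsection{The Coil}

In the next lemma we abbreviate $a=\alpha_{j+1}$, $b=\alpha_{j+2}$, $c=\alpha_{j+3}$ and $\sigma=\sigma_j$. A direct computation gives
\begin{equation}
\label{eq:mouth}
\|P_jP_{j+3}\|^2=1-8\sin\frac a2\,\sin\frac b2\,\sin\frac\sigma2 .
\end{equation}
In particular, a tight coil has $m<1$.

\begin{lemma}
\label{lem:step}
Suppose that in some configuration $a,b\ge60\dg$, $\sigma>0$, and $P_{j+4}\in Q_j$. Then $P_{j+4}$ is interior to $Q_j$, and
\[
b>60\dg,\qquad c<a,\qquad c<90\dg+\sigma,\qquad \sigma_{j+1}>\sigma .
\]
If also $c>60\dg$, then $\sigma<30\dg$ and $\sigma_{j+1}>\frac65\sigma$.
\end{lemma}

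\begin{proof}
The angles $a$ and $b$ are not both $60\dg$, since $P_{j+3}\ne P_j$; so $\sigma<60\dg$. The triangle $P_jP_{j+1}P_{j+2}$ has base angles $90\dg-a/2<b$, and likewise $90\dg-b/2<a$. Hence $P_jP_{j+2}$ crosses $P_{j+1}P_{j+3}$, and $Q_j$ is the convex quadrilateral $P_jP_{j+1}P_{j+2}P_{j+3}$.

Three of its sides are links, and by (\ref{eq:mouth}) the fourth is shorter than $1$. So $P_{j+4}$, which is at distance $1$ from $P_{j+3}$, lies on no side and is interior. If $b$ were $60\dg$, all vertices of $Q_j$ would be within distance $1$ of $P_{j+3}$, and all interior points would be closer. Thus $b>60\dg$.

Place $P_j$ at $(0,0)$ and $P_{j+1}$ at $(1,0)$. With $t=c-\sigma$,
\[
P_{j+3}=(1-\cos a-\cos\sigma,\ \sin a-\sin\sigma),\qquad P_{j+4}=P_{j+3}+(\cos t,-\sin t).
\]
Both $P_{j+1}$ and $P_{j+2}$ lie to the right of $P_{j+3}$. So any interior point of $Q_j$ that is not to the right of $P_{j+3}$ lies in the right triangle with hypotenuse $P_jP_{j+3}$, at distance less than $1$ from $P_{j+3}$. Hence $\cos t>0$, that is, $|t|<90\dg$. As $P_{j+4}$ is above the horizontal axis,
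\begin{equation}
\label{eq:tucked}
\sin t<\sin a-\sin\sigma=\sin x-4\sin\frac x2\,\sin\frac\sigma2\,\sin\frac a2,
\qquad\text{where }x=a-\sigma>0 .
\end{equation}
So $\sin t<\sin x$, whence $t<x$. In radians,
\begin{equation}
\label{eq:gain}
\sigma_{j+1}-\sigma=a-c=x-t\ge\sin x-\sin t>4\sin\frac x2\,\sin\frac\sigma2\,\sin\frac a2>0 .
\end{equation}

Now let $c>60\dg$. If $\sigma\ge30\dg$, then $a<120\dg-\sigma\le90\dg$ and $t>60\dg-\sigma$. This gives
\[
\sin t+\sin\sigma>\sin(60\dg-\sigma)+\sin\sigma=\sin(120\dg-\sigma)>\sin a,
\]
contrary to (\ref{eq:tucked}). Thus $\sigma<30\dg$ and $x>30\dg$. The product in (\ref{eq:gain}) then exceeds $\frac12\sin\frac\sigma2>\sigma/5$.
\end{proof}

\begin{lemma}
\label{lem:coil}
\begin{enumerate}[(a)]
\item If a configuration with $m<1$ is a limit of configurations with tight coil, then its coil is tight.
\item If $n$ is large enough, then every tight coil has $m>1-\mu$, and each $P_j$ with $0\le j\le6$ is within $1/200$ of corner $j\bmod4$ of a unit square whose corners are numbered counterclockwise.
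\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the limit we have $\alpha_j\ge60\dg$, $\sigma_j\ge0$ and $P_{j+4}\in Q_j$. Since $m<1$, equation (\ref{eq:mouth}) gives $\sigma_0>0$. Apply Lemma~\ref{lem:step} for $j=0,1,\dots,n-4$ in succession. This shows that every $\sigma_j$ is positive, that $P_{j+4}$ is interior to $Q_j$, that $\alpha_2,\dots,\alpha_{n-2}>60\dg$, and that $\alpha_1>\alpha_3$.

(b) By Lemma~\ref{lem:step}, $0<\sigma_j\le(5/6)^{n-5-j}\cdot30\dg$ for $j\le n-5$. So for each fixed $j$, $\sigma_j\to0$ as $n\to\infty$, uniformly over tight coils. We also have $\alpha_{j+3}<90\dg+\sigma_j$ and $\alpha_{j+1}+\alpha_{j+2}=180\dg-\sigma_j$. Hence $\alpha_3$ and $\alpha_4$ tend to $90\dg$, and then so do $\alpha_1$, $\alpha_2$ and $\alpha_5$.
\end{proof}

Fix such an $n$. It does not depend on $r$.

\subsection{The Tail}

For a tight coil, $D_j$ is $Q_j$ with the triangle $P_jP_{j+3}P_{j+4}$ cut away. Therefore
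\[
Q_3\subset D_2\subset Q_2\subset Q_1\subset D_0\subset Q_0 .
\]

\begin{lemma}
\label{lem:tail}
Suppose the coil is tight and the midpoint of a tail link lies in $D_2$. Then the link lies in $Q_0$, and its midpoint is interior to $D_2$.
\end{lemma}

\begin{proof}
The only side of $D_0$ that is not a link is $P_0P_4$, and the only such side of $D_2$ is $P_2P_6$. To leave $D_0$, the tail link would have to meet both of them. By Lemma~\ref{lem:coil}(b) they are more than $1$ apart. So the link lies in $Q_0$, and it subtends an angle of at most $\alpha_2<100\dg$ at $P_2$. If its midpoint were on $P_2P_6$, hence within $1/100$ of $P_2$, that angle would exceed $170\dg$. Nor can the midpoint lie on the other four sides of $D_2$, which are links.
\end{proof}

\section{Equilateral Trees of Degree Three Can Lock}
\label{sec:lock}

We can now show that the frame and the coil hold each other.

\begin{theorem}
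\label{thm:main}
A motion that starts from a restricted configuration passes only through restricted configurations.
\end{theorem}

\begin{proof}
Being restricted is an open condition on configurations. So if the claim fails, there is a first instant at which the configuration is not restricted. Consider the configuration at that instant. By continuity and Lemma~\ref{lem:coil}(b), it has
\[
\delta\le\delta_0,\qquad 1-\mu\le m\le1,\qquad \|P_0P_4\|\le1/100 .
\]

The flat contacts hold, being closed conditions. At a wedge contact, $V$ lies in the closed angle and is close to $W$. It is not on a wall, as the configuration is simple. So the wedge contacts hold too, and the frame is admissible. By (\ref{eq:mu}), $\delta<\delta_0$, which gives condition~(i).

If $m=1$, then Lemma~\ref{lem:rigid} puts the frame in its reference placement, which is not simple. So $m<1$, and Lemma~\ref{lem:coil}(a) gives~(ii). By continuity the midpoints of the tail links lie in $D_2$, so Lemma~\ref{lem:tail} gives~(iii). The configuration is therefore restricted, a contradiction.
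\end{proof}

\begin{corollary}
\label{cor:main}
There is a constant $c$ such that for every $N\ge c$ there is an equilateral tree with $N$ links, $41$ joints of degree three and none of higher degree, that has $2^{N-c}$ pairwise inequivalent configurations with the same embedding. In particular, equilateral trees of maximum degree three can lock.
\end{corollary}

\begin{proof}
Put $c=n+153$ and $r=N-c+1$. Lemma~\ref{lem:realizable} provides $2^{r-1}$ restricted configurations, one for each sequence of turns at $P_{n+1},\dots,P_{n+r-1}$. During any motion from one of them the tail stays in $Q_0$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:tail}. As $Q_0$ has diameter less than $2$, the angle at these joints is never $180\dg$. By simplicity it is never $0$. So no motion changes the sequence of turns.
\end{proof}

None of these configurations can be flattened onto a line, since $A_1A_2A_3$ stays nearly equilateral. We next show that no tree has more than exponentially many classes per embedding.

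\begin{theorem}
\label{thm:upper}
There is a constant $C$ such that, for every tree linkage with $N$ links of arbitrary lengths, the configurations with a given embedding form at most $C^N$ classes.
\end{theorem}

\begin{proof}
Pin one joint at the origin, and fix a triangle $\Delta$ whose interior contains every point the tree can reach. By adding noncrossing segments for as long as possible, extend any configuration to a triangulation of $\Delta$. Its vertices are the joints and the corners of $\Delta$, and it has $3N+6$ edges and $2N+3$ triangles. Call this labelled combinatorial triangulation a \emph{type}.

There are $2^{O(N)}$ unlabelled triangulations of this size, rooted at a side of $\Delta$~\cite{tutte}. To recover a type from one, it suffices to mark which edges are links and to locate one fixed directed link. The given embedding then determines all the labels. So there are $2^{O(N)}$ types.

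For a type $\tau$, let $X_\tau$ be the set of positions of the joints in which all links have their lengths and all triangles of $\tau$ have positive signed area. Each point of $X_\tau$ is a configuration. Indeed, it defines a piecewise linear map of the triangulated disk that fixes the boundary and preserves the orientation of every triangle. This map is open in the interior, and by counting degree it covers almost every point of $\Delta$ exactly once. So it is injective in the interior. Thus each path component of $X_\tau$ lies in one class, and the sets $X_\tau$ contain all the pinned configurations with the given embedding.

Replace each condition $\mathrm{area}>0$ by an equation $z^2\cdot\mathrm{area}=1$ in a new variable $z$. Then $X_\tau$ is the projection of a set in $\mathbb R^{4N+3}$ defined by equations of degree at most $4$. By Milnor's theorem~\cite{milnor}, a subset of $\mathbb R^k$ defined by equations of degree at most $d$ has at most $d(2d-1)^{k-1}$ components, and these are path connected. So $X_\tau$ has at most $4\cdot7^{4N+2}$ path components. Summing over types completes the proof.
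\end{proof}

The embedding must be fixed here, since a star has $(N-1)!$ of them. A tree of maximum degree three has at most $2^N$ embeddings. For such trees, equilateral or not, the largest possible total number of classes is therefore $2^{\Theta(N)}$.

\section{Conclusion}
\label{sec:conclusion}

Equal lengths do not raise the degree at which trees begin to lock. Together with degree three and a bounded number of branch joints, they still allow the largest possible order of growth, $2^{\Theta(N)}$, in the number of classes.

We have not determined how few branch joints an equilateral locked tree can have. We use $41$, whereas one suffices for unequal lengths~\cite{cdr02}. Can an equilateral tree with a single joint of degree three, and all others of degree at most two, lock?

Our constant $c$ comes from a compactness argument, and we have not computed it. How small can a locked equilateral tree of degree three be? Finally, Corollary~\ref{cor:main} and Theorem~\ref{thm:upper} leave open the best base of the exponential, which is at least~$2$.

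\appendix
\section{Proof of Lemma~\ref{lem:realizable}}
\label{app}

We build the chain first, then the wings, and then fit them between the spokes.

\medskip
\begin{proof}

\proofitem{The chain.}
Choose positive angles $\theta_3,\dots,\theta_{n+r}$, in radians, with $\theta_{n+r}\le1/100$ and $\theta_i\le\theta_{i+1}^2/10$. We may take $\theta_3$ as small as we like. Place $P_0,\dots,P_3$ with $\alpha_1=\alpha_2=\pi/2-\theta_3$. Then $m<1$, and these four joints are within $2\theta_3$ of the corners of a unit square.

We add the other joints one at a time, maintaining a \emph{room}. When $P_i$ has been placed, the room is a convex quadrilateral with one vertex within $2\theta_i$ of each corner of the square. One of its vertices is $P_i$, and its interior meets no link placed so far. The first room is $Q_0$.

To place $P_{i+1}$, choose either corner adjacent to the one near $P_i$, so that the step is counterclockwise or clockwise. Give the new link the direction of the corresponding side of the square, tilted inward by $\theta=\theta_{i+1}$. Then $P_{i+1}$ is within $2\theta$ of the chosen corner. It lies inside the square, at distance at least $1-\cos\theta-2\theta_i>2\theta_i$ from the boundary, so it is interior to the room. Hence the new link meets earlier ones only at $P_i$.

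Replace the vertex of the room at the chosen corner by $P_{i+1}$. The new room lies in the old one and has the new link as a side. It is on the left of that link if the step was counterclockwise, and on the right otherwise. The next link enters the room, so the sense of this step decides the turn at $P_{i+1}$.

Take all steps up to $P_n$ counterclockwise, and choose the later ones to give the prescribed turns. The rooms up to $P_n$ are the $Q_j$, and the angles of the coil are close to $90\dg$. Since $\sigma_0>0$, Lemma~\ref{lem:step} shows that the coil is tight. The tail lies in the interior of $Q_3$, and the whole chain lies in $Q_0$. It meets the segment $P_0P_3$ only at its ends.

\proofitem{The wings.}
For small $\eta\ge0$, shape each wing as follows. Let $\|AL_1\|=1+\eta$, with $T_0$ on the segment $AL_1$. In each cell let $\|U_eL_o\|=1+2\eta$. Put $K$ and $T$ on the segment $U_eL_o$, with $\|U_eK\|=1+\eta$, and make the odd rib parallel to $KM$. In the special wing let $\|L_4L_5\|=m$, and attach $Q_0$ below this segment.

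These rules fix the relative position of any two adjacent ribs, so they can be applied cell by cell. For $\eta>0$ the wing is simple, and the contacts within its cells hold. The shape depends continuously on $\eta$.

At $\eta=0$, call the union of the nine triangles of a wing, together with $Q_0$ for the special wing, its \emph{body}. An ordinary body has its reference shape. In the special body, the last petal and the fifth rib are turned clockwise about $U_4$ through
\[
\beta=60\dg-2\arcsin(m/2)>0,
\]
which tends to $0$ with $\theta_3$.

\proofitem{The assembly.}
We place the bodies between straight spokes, so that each lies in its open sector except at its point of attachment, and the two bodies of a sector are disjoint.

Begin with the special sector, and put the fifth ribs of its two bodies together. Then $\|AU_4\|=4h$ and $\|U_4A'\|=6h$, where $U_4$ belongs to the special wing. The path $AU_4A'$ bends through $\beta$, with $U_4$ above $AA'$. So $\|AA'\|<10h$. Put $O$ below $AA'$, at distance $5$ from both ends. Then $\angle AOA'<120\dg$, and the spokes make angles of more than $30\dg$ with $AA'$.

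In each wing the segment from the point of attachment through $L_1$ to $L_2$ makes an angle of $30\dg$ with the path $AU_4A'$, hence a smaller one with $AA'$. It is therefore clear of the spoke. For $\beta=0$ the remaining vertices of the bodies are interior to the sector; these include $P_1=(4h+\frac12,-1-h)$ and $P_2=(5h+\frac12,-\frac12-h)$. For small $\beta$ they stay interior.

Now slide the right body slightly to the right, perpendicular to its fifth rib, and adjust $O$. The strict conditions just obtained persist. The bodies become disjoint: the line of the left fifth rib separates their triangles, and the former line of the right wing's link $L_5L_4$ separates $Q_0$ from the right body.

Let the third spoke bisect the remaining angle at $O$, so that the other two sectors exceed $120\dg$. Put each of their bodies in its reference position relative to its own spoke. Such a body avoids $O$ and lies within $60\dg$ of its spoke, as seen from $O$. So the two bodies of a sector are disjoint. Rotate each very slightly about its point of attachment, away from the spoke.

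Finally take $\eta>0$ small, keeping each point $A$ and each direction $AL_1$ fixed. By continuity, the wings stay inside their sectors and apart from each other. We obtain a simple configuration in which the contacts at the spokes and between the wings hold as well. Taking $\theta_3$ and all later adjustments small gives $\delta<\delta_0$. At each joint of degree three, the links are close to three distinct directions that do not depend on the prescribed turns. So the embedding does not depend on them either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abel}
Z.~Abel, E.~D. Demaine, M.~L. Demaine, S.~Eisenstat, J.~Lynch, T.~B. Schardl, and I.~Shapiro-Ellowitz.
Folding equilateral plane graphs.
\emph{Internat. J. Comput. Geom. Appl.}, 23(2):75--92, 2013.

\bibitem{ballinger}
B.~Ballinger, D.~Charlton, E.~D. Demaine, M.~L. Demaine, J.~Iacono, C.-H. Liu, and S.-H. Poon.
Minimal locked trees.
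In \emph{Proc. WADS 2009}, LNCS 5664, pages 61--73, 2009.

\bibitem{biedl}
T.~Biedl, E.~Demaine, M.~Demaine, S.~Lazard, A.~Lubiw, J.~O'Rourke, S.~Robbins, I.~Streinu, G.~Toussaint, and S.~Whitesides.
On reconfiguring tree linkages: Trees can lock.
arXiv:cs/9910024. Short version in \emph{Discrete Appl. Math.}, 117:293--297, 2002.

\bibitem{charlton}
D.~Charlton, E.~D. Demaine, M.~L. Demaine, G.~Price, and Y.-L. Tu.
A locked orthogonal tree.
arXiv:0801.4405, 2008.

\bibitem{shapes}
R.~Connelly, E.~D. Demaine, M.~L. Demaine, S.~P. Fekete, S.~Langerman, J.~S.~B. Mitchell, A.~Rib\'o, and G.~Rote.
Locked and unlocked chains of planar shapes.
In \emph{Proc. 22nd ACM Sympos. Comput. Geom.}, pages 61--70, 2006.

\bibitem{cdr02}
R.~Connelly, E.~D. Demaine, and G.~Rote.
Infinitesimally locked self-touching linkages with applications to locked trees.
In \emph{Physical Knots}, Contemp. Math. 304, pages 287--311. AMS, 2002.

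\bibitem{cdr03}
R.~Connelly, E.~D. Demaine, and G.~Rote.
Straightening polygonal arcs and convexifying polygonal cycles.
\emph{Discrete Comput. Geom.}, 30(2):205--239, 2003.

\bibitem{cw}
R.~Connelly and W.~Whiteley.
Second-order rigidity and prestress stability for tensegrity frameworks.
\emph{SIAM J. Discrete Math.}, 9(3):453--491, 1996.

\bibitem{milnor}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{poon}
S.-H. Poon.
On unfolding lattice polygons/trees and diameter-4 trees.
In \emph{Proc. COCOON 2006}, pages 186--195, 2006.

\bibitem{streinu}
I.~Streinu.
A combinatorial approach to planar non-colliding robot arm motion planning.
In \emph{Proc. 41st IEEE Sympos. Found. Comput. Sci.}, pages 443--453, 2000.

\bibitem{tutte}
W.~T. Tutte.
A census of planar triangulations.
\emph{Canad. J. Math.}, 14:21--38, 1962.

\end{thebibliography}

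\end{document}
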